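\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Codimension Growth of $G$-Graded PI Algebras in Large Characteristic}
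\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graded algebras, polynomial identities, codimension, positive characteristic, invariant theory.}

\begin{abstract}
Let $G$ be a finite group. Consider a system of multilinear $G$-graded identities with integer coefficients which implies an ordinary identity over $\Q$. We prove that for all but finitely many primes $p$ its codimensions satisfy $c_n^G(\Q)\le c_n^G(\mathbb F_p)\le(1+C/n)\,c_n^G(\Q)$ for all $n$, with $C$ independent of $p$. We deduce that a PI algebra, affine or not, has an integer exponent whenever the characteristic is large compared with the degrees of its defining identities. Under the same condition the ordinary codimensions of a non-nilpotent algebra lie between two multiples of $n^\beta l^n$, where $\beta\in\frac12\Z$ and $l\in\mathbb N$, and they are asymptotic to $\alpha n^\beta l^n$ if the algebra has a unit.
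\end{abstract}
\maketitle

\section*{Introduction}

In this article $G$ is a finite group and all algebras are associative. They need not be affine or unitary, and the base field $F$ may have positive characteristic. Let $F\langle X^G\rangle$ be the free algebra on the variables $x_{i,g}$, where $i\in\mathbb N$ and $g\in G$. Let $P_n^G$ be the span of the monomials $x_{\sigma(1),g_1}\cdots x_{\sigma(n),g_n}$ with $\sigma\in S_n$. The graded identities of a $G$-graded algebra $W$ form a graded $T$-ideal $Id^G(W)$, and the $n$-th codimension of $W$ is
\[
c_n^G(W)=\dim_F P_n^G/\bigl(P_n^G\cap Id^G(W)\bigr).
\]
If $\Sigma$ is a set of multilinear graded polynomials over a commutative ring $R$, and $F$ is a field over $R$, we write $c_n^G(\Sigma,F)$ for the $n$-th codimension of the $T$-ideal which $\Sigma$ generates in $F\langle X^G\rangle$.

In characteristic zero the growth of this sequence is well understood. Amitsur conjectured that $\lim\sqrt[n]{c_n(W)}$ exists and is an integer for every PI algebra. This was proved by Giambruno and Zaicev \cite{GZ1}, and for arbitrary finite gradings by Aljadeff and Giambruno \cite{AG}. Regev conjectured that $c_n(W)\sim\alpha n^\beta l^n$ with $\beta\in\frac12\Z$. For unitary algebras this is due to Berele and Regev \cite{BR2} in the presence of a Capelli identity, and to Berele \cite{Be} in general. Together with \cite{GZ2}, these papers give the same formula up to a bounded factor for algebras without a unit. Shpigelman \cite{Sh} obtained both statements for affine $G$-graded algebras.

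These proofs use Kemer's representability theorem and the semisimplicity of $FS_n$, and we know of no published analogue of the results in positive characteristic. One would like to reduce them modulo $p$. For a single $n$ the codimension changes at only finitely many primes, but this says nothing about asymptotics, where $p$ is fixed and $n$ tends to infinity. Moreover, the structure theory changes at every prime. For instance, every PI algebra of characteristic $p$, including the Grassmann algebra, satisfies a standard identity \cite{K}. We prove that the asymptotics nevertheless survive.

\begin{thmA}
Let $R$ be a Noetherian domain of characteristic zero with field of fractions $K$. Let $\Sigma$ be a set of multilinear $G$-graded polynomials over $R$ which implies an ordinary polynomial identity over $K$. Then there exist $0\ne r\in R$ and a constant $C$ such that
\[
c_n^G(\Sigma,K)\le c_n^G(\Sigma,F)\le\Bigl(1+\frac Cn\Bigr)c_n^G(\Sigma,K)
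\]
for every $n\ge1$ and every field $F$ over $R[1/r]$.
\end{thmA}

For $R=\Z$ the theorem concerns the codimensions of rings, studied by Gordienko and Janssens \cite{GJ}. It says that for almost all $p$, the multilinear component of degree $n$ of a relatively free PI ring has at most $C/n$ times as many cyclic summands of $p$-power order as infinite cyclic summands.

Say that $W$ is \emph{defined in degree $D$} if it satisfies an ordinary identity of degree at most $D$, and $Id^G(W)$ is generated by polynomials of degree at most $D$. Letting the coefficients of the identities vary, we obtain the following.

\begin{thmB}
For every $G$ and $D$ there is a number $p_0$ with the following property. Let $W$ be a non-nilpotent $G$-graded algebra, defined in degree $D$, over a field of characteristic $p>p_0$.
\begin{enumerate}
\item The limit $l=\lim\sqrt[n]{c_n^G(W)}$ exists and is a positive integer. Moreover $\alpha_1n^{\beta_1}l^n\le c_n^G(W)\le\alpha_2n^{\beta_2}l^n$ for some $\alpha_1,\alpha_2>0$ and $\beta_1,\beta_2\in\mathbb R$.
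\item If $G$ is trivial, or $W$ satisfies a Capelli identity of degree at most $D$, one can take $\beta_1=\beta_2=\beta\in\frac12\Z$.
\item If in (2) the algebra $W$ has a unit, then $c_n^G(W)\sim\alpha n^\beta l^n$ for some $\alpha>0$.
\end{enumerate}
For given $G$ and $D$, only finitely many sequences $c_n^G(W)$ occur up to asymptotic equality.
\end{thmB}

Some primes must be excluded in Theorem A. The identity $\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(D)}=0$ implies nilpotency over $\Q$, but it holds in all commutative algebras of characteristic $p\le D$. We do not estimate $p_0$, and we prove nothing when $p$ is small compared with $D$.

The proof is a version of generic freeness for modules of multilinear polynomials. Section \ref{sec:prelim} sets up these modules. Section \ref{sec:hook} treats a module whose cocharacter lies in a hook. We show that it becomes torsion free after one idempotent, independent of $n$ and $p$, is applied to a fixed set of variables. The idempotent lets us split each remaining variable into an even and an odd part, so that no modular representation theory of supergroups is needed. Section \ref{sec:general} filters an arbitrary module by submodules generated by such pieces and bounds their torsion. Theorems A and B are deduced in Section \ref{sec:PI}.

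Several devices are borrowed. Traces are introduced by the method of Razmyslov and Zubrilin, and Lemma \ref{lem:pump} plays the role of Belov's pumping procedure (see \cite{KKR} for both). Shifts are used as in the theory of FI-modules \cite{CEFN}. The Koszul complex argument in Lemma \ref{lem:exact} goes back to Andersen and Jantzen \cite{AJ}.

\section{Preliminaries}\label{sec:prelim}

Let $R$ and $K$ be as in Theorem A. \emph{After localization} means after replacing $R$ by some $R[1/r]$, $r\neq0$. We shall do this finitely many times. In particular, any finite collection of elements of the algebras $\Q S_k$, and of relations among them, may be assumed to be defined over $R$. The letter $\cO$ denotes a ring between $R$ and $K$, and subscripts denote extension of scalars. Constants $C$ may change from line to line, but never depend on $n$ or $\cO$.

Elements of finite sets are called \emph{letters}. With a letter $y$ we associate variables $y_g$, $g\in G$, and we identify $y$ with $\sum_gy_g$. A \emph{word} is a nonempty monomial in these variables.

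\begin{defn}
A \emph{substitution} $X\to Y$ assigns a word $w_x$ to each $x\in X$, so that every letter of $Y$ is used exactly once. It sends $x_g$ to $w_x$ if $w_x$ has degree $g$, and to $0$ otherwise. Let $\bP(X,Y)$ be the free $R$-module on these substitutions. They form a category $\bP$, which is symmetric monoidal under disjoint union. A \emph{$\bP$-module} is an $R$-linear functor from $\bP$ to $R$-modules. It is \emph{finitely generated} if it is a quotient of a finite sum of functors $\bP(X,-)$.
\end{defn}

We write $M(n)$ for $M(\{1,\dots,n\})$. This is an $RS_n$-module.

\begin{example*}
If $X$ has one element, then $\bP(X,n)$ is $P_n^G$ over $R$. The multilinear consequences of $\Sigma$ form a submodule. The quotient $M^\Sigma$ is finitely generated, and $c_n^G(\Sigma,F)=\dim M^\Sigma(n)\otimes_RF$.
\end{example*}

By a \emph{sequence} we mean a functor on finite sets and bijections, that is, a collection of $S_n$-modules. The \emph{shift} of a sequence $M$ is $M[k](Y)=M(\{1,\dots,k\}\sqcup Y)$. An idempotent $e\in RS_k$ cuts out a direct summand $eM$ of $M[k]$, and we say that $e$ \emph{kills} $M$ if $eM=0$. We write $e\otimes e'$ for the product of two idempotents placed on disjoint sets of letters. Over a field, $\rk(e\mid M(n))$ is the rank of $e$ acting on $M(n)$.

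Put
\[
(\Ind_jM)(Y)=\bigoplus_{\iota:\{1,\dots,j\}\hookrightarrow Y}M(Y\setminus\operatorname{im}\iota),
\]
and call the letters in $\operatorname{im}\iota$ \emph{marked}. Sorting the summands according to which of the $k$ fixed letters are marked, we get
\begin{equation}\label{eq:shift}
(\Ind_jM)[k]=\Ind_j(M[k])\oplus\bigoplus_{i<j}\Ind_i(M[k-j+i])^{\oplus m_i},
\end{equation}
where the $m_i\ge0$ depend only on $j$ and $k$.

\begin{lem}\label{lem:fg}
If $M$ is a finitely generated $\bP$-module, then so is $eM$. In particular, if $e$ kills $M_K$, then it kills $M$ after localization.
\end{lem}

\begin{proof}
The module $\bP(X,-)[k]$ is generated by the substitutions $X\to\{1,\dots,k\}\sqcup Y$ in which no two letters of $Y$ are adjacent. Up to renaming $Y$ there are finitely many of these.
\end{proof}

\begin{lem}\label{lem:pump}
For every $m$ there is $m'$ such that, after localization, the following holds. If $M$ is a $\bP$-module and $e\in RS_m$ is an idempotent, then the submodule of $M$ generated by the elements of $eM$ is, as a sequence, a quotient of $\bigoplus_{j=m}^{m'}\Ind_j(eM)$.
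\end{lem}

\begin{proof}
Let $A$ be the free unitary $\Q$-algebra of countable rank, with augmentation ideal $A_+$. Write $u_{(i)}\in A^{\otimes m}$ for $u$ placed in the $i$-th factor. Let $B_m$ be the unitary subalgebra generated by the elements $L_u=\sum_iu_{(i)}$, $u\in A_+$, and let $B_m^+$ be its augmentation ideal. We claim that the left $B_m$-module $A^{\otimes m}$ is generated in bounded degree.

We have $[v_{(1)},L_u]=[v,u]_{(1)}$, and therefore $A\otimes B_{m-1}=B_mA_{(1)}$. The set
\[
J=\{v\in A:\ v_{(1)}\in B_m^+A_{(1)}\}
\]
is a right ideal. It contains $u^m$ for all $u\in A_+$, by the equation $\prod_i(u_{(1)}-u_{(i)})=0$ and Newton's formulas. The span of these $m$-th powers is stable under inner derivations, so the right ideal which it generates is two-sided. By the Nagata--Higman theorem \cite{KKR}, $J$ contains all monomials of degree at least $2^m$. Hence $A\otimes B_{m-1}$ is generated over $B_m$ in degrees less than $2^m$. The claim follows by induction on $m$.

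So there is $h$ such that every multilinear $m$-tuple of monomials of total degree $h$ is a rational combination of elements $L_u\mathbf w'$. After localization these finitely many formulas hold over $R$. Insert graded variables in them and multiply on the right. We find that every $m$-tuple $\mathbf w$ of words of total length at least $h+m$ is a combination of elements $L_u\mathbf w'$, where $\mathbf w'$ is a shorter tuple of (nonempty) words.

The submodule in question is spanned by the elements obtained from some $v\in eM$ by substituting a tuple $\mathbf w$ for the $m$ fixed letters $x_1,\dots,x_m$. To substitute $L_u\mathbf w'$ is to apply $\sum_i(x_i\mapsto ux_i)$ and then to substitute $\mathbf w'$. The first operator commutes with $S_m$, so it preserves $eM$. Thus tuples of total length at most $m'=h+m$ suffice.
\end{proof}

Now fix integers $a,b\ge0$ with $d=a+b\ge1$. Let $U=U_0\oplus U_1$ be the free supermodule of rank $a|b$, over whichever ring is in use. Permutations act on its tensor powers with the Koszul signs. The \emph{$(a,b)$ hook} consists of the partitions with $\lambda_{a+1}\le b$. Let $z$ be the central idempotent of the rectangle with $a+1$ rows and $b+1$ columns. Let $(z)$ be the ideal which it generates in $\Q S_n$; this is zero if $n<(a+1)(b+1)$.

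\begin{thm}[\cite{BR1,Se}]\label{thm:hook}
The map $\Q S_n\to\End_{\mathfrak{gl}(U)}(U^{\otimes n})$ is onto and has kernel $(z)$. The irreducible $S_n$-modules in $U^{\otimes n}$ are exactly those indexed by partitions in the $(a,b)$ hook.
\end{thm}

\begin{defn}
A \emph{frame} is an idempotent of some $\Q S_k$ which is nonzero on $U^{\otimes k}$.
\end{defn}

Tensor products of frames are frames. For $h\ge1$ let $e_h$ be the tensor product of primitive idempotents for the rectangles $(h^a)$ and $(b^h)$. This is a frame.

Finally, let $H$ be the group scheme $GL(U_0)\times GL(U_1)$. A \emph{mixed tensor module} is a finite direct sum of tensor products of $U_0$, $U_1$ and their duals. The following facts hold over $\Z$, and hence over every $\cO$ by flat base change. The first is the pair of fundamental theorems of invariant theory \cite{DP}. The second holds because mixed tensor modules have good filtrations \cite[II.4 and II.B]{J}.

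\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item The $H$-invariants in a tensor product of copies of $U_0,U_1,U_0^*,U_1^*$ are spanned by the complete matchings of the factors $U_i^*$ with the factors $U_i$. The relations among the matchings are spanned by the antisymmetrizations of $a+1$ pairs of type $0$ and the symmetrizations of $b+1$ pairs of type $1$.
\item $\mathrm H^i(H,Z)=0$ for every mixed tensor module $Z$ and every $i>0$.
\end{enumerate}
\end{thm}

\section{Modules in a Hook}\label{sec:hook}

In this section we prove that a finitely generated $\bP$-module killed by $z$ becomes torsion free after a frame is applied. The first step is to express the projections $\pi^0,\pi^1$ of $U$ onto $U_0,U_1$ by permutations. We write $\pi^i_y$ for the projection in the factor $y$ of $U^{\otimes Y}$.

\begin{lem}\label{lem:split}
There are a frame $e\in\Q S_k$ and elements $\epsilon^0,\epsilon^1\in e\,\Q S_{k+1}e$ with the following property. For a finite set $Y$ and $y\in Y$, let $\epsilon^i_y$ be $\epsilon^i$ placed on the letters $1,\dots,k,y$. Then
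\[
\sigma\mapsto e\otimes\sigma,\qquad\pi_y^i\mapsto\epsilon_y^i
\]
defines an embedding of the algebra generated by $S_Y$ and the $\pi^i_y$ on $U^{\otimes Y}$ into $e\bigl(\Q S_{k+|Y|}/(z)\bigr)e$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the free supercommutative $\Q$-algebra on the entries of a generic even matrix $\xi=(\xi_{ij})_{i,j=0,1}$ of format $a|b$. The group $H$ acts on $\mathcal A$ by left multiplication of $\xi$, and $\mathfrak{gl}(U)$ acts by right multiplication. Put $f=\det\xi_{00}\det\xi_{11}$. Over $\mathcal A[1/f]$ we have
\[
\xi=\begin{pmatrix}\xi_{00}&0\\0&\xi_{11}\end{pmatrix}\eta,\qquad
\eta=\begin{pmatrix}1&\xi_{00}^{-1}\xi_{01}\\ \xi_{11}^{-1}\xi_{10}&1\end{pmatrix}.
\]
Hence $\mathcal A[1/f]=\Q[H]\otimes\mathcal E$, where $\mathcal E$ is the exterior algebra on the $2ab$ odd entries of $\eta$.

Take $h=ab+1$. The $H$-semi-invariants in $\mathcal A[1/f]$ with the same weight as $f^h$ form the space $\Lambda=f^h\mathcal E$. A nonzero monomial of $\mathcal E$ contains at most $ab$ entries of each odd block, so $\Lambda\subset\mathcal A$. Apply the Cauchy formula to the first $a$ rows and to the last $b$ rows of $\xi$. It shows that, as a $\mathfrak{gl}(U)$-module and up to a parity shift,
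\[
\Lambda\cong S_{(h^a)}(U)\otimes S_{(b^h)}(U)=eU^{\otimes k},\qquad e=e_h,\quad k=hd.
\]

The matrix $\xi^{-1}\pi^i\xi=\eta^{-1}\pi^i\eta$ has entries in $\mathcal E$, so it acts on $\Lambda\otimes U$. This operator is equivariant, because $\gamma\in GL(U)$ acts on $U$-valued functions by $(\gamma v)(\xi)=\gamma v(\xi\gamma)$. By Theorem \ref{thm:hook} it is given by an element $\epsilon^i\in e\,\Q S_{k+1}e$. On $\Lambda\otimes U^{\otimes Y}$, conjugation by $\eta^{\otimes Y}$ fixes the permutations of $Y$ and turns each $\epsilon_y^i$ into $1\otimes\pi_y^i$. The lemma now follows from the description of the kernel in Theorem \ref{thm:hook}.
\end{proof}

We call $0$ and $1$ \emph{colors}. If $a=0$ the color $0$ is omitted, and if $b=0$ the color $1$ is omitted. Take $a$ letters of color $0$ and $b$ letters of color $1$. Let $\Delta$ be the idempotent on $U^{\otimes d}$ which projects onto these colors, antisymmetrizes the first group of letters and symmetrizes the second. Its image is a line, so interchanging two copies of $\Delta$ acts on $\Delta\otimes\Delta$ as a sign.

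Choose a letter $\ell_i$ of each color in $\Delta$, and put $d_0=a$, $d_1=-b$. For a further letter $x$ we have Cramer's rule
\begin{equation}\label{eq:cramer}
d_i\,\Delta\,(\ell_i\,x)\,\Delta=\Delta\otimes\pi_x^i.
\end{equation}
It is obtained by expanding the antisymmetrizer of $a+1$ letters of color $0$, or the symmetrizer of $b+1$ letters of color $1$, both of which vanish.

For $c\ge1$ let $\psi_c\in\Q S_{k+cd}$ be an idempotent which lifts the image of $\Delta^{\otimes c}$ under the embedding of Lemma \ref{lem:split}. It is a frame. Summing \eqref{eq:cramer} over the colors gives the following.

\begin{cor}\label{cor:cramer}
The frame $\psi=\psi_1$ satisfies $\psi(1-t_x)\psi\in(z)$, where $x$ is a further letter and $t_x=\sum_id_i(\ell_i\,x)$.
\end{cor}

\begin{defn}
Let $X$ and $Y$ be sets of colored letters. A \emph{diagram} $X\to Y$ is a finite directed graph with colored edges, whose input legs are indexed by $X$ and whose output legs are indexed by $Y$, with matching colors. Every vertex has exactly one incoming edge. It has either an ordered pair of outgoing edges, or one outgoing edge and a label in $G$. Closed loops without vertices are not allowed. Diagrams are composed by joining legs.

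A \emph{basic relation} is obtained from a diagram by antisymmetrizing the heads of $a+1$ edges of color $0$, or by symmetrizing the heads of $b+1$ edges of color $1$. Let $\bW$ be the $R$-linear category spanned by diagrams modulo the basic relations.
\end{defn}

A component of a diagram is either a tree rooted at an input, or a \emph{wheel}, that is, an oriented cycle with trees attached.

Let $N$ be a $\bP$-module killed by $z$. After localization, the $\epsilon_y^i$ act on $eN$ as commuting idempotents. Thus $(eN)(Y)$ is the direct sum, over the colorings of $Y$, of the modules
\[
Q(Y)=\prod_{y\in Y}\epsilon_y^{\operatorname{color}(y)}(eN)(Y).
\]
Let a vertex act on $Q$ by the substitution $x\mapsto yy'$ or $x\mapsto y_g$, followed by the color projections. Operations on different letters commute, so forests act on $Q$. Let $\bT$ be the category of forests modulo the tensor ideal generated by the antisymmetrizer of $a+1$ letters of color $0$ and the symmetrizer of $b+1$ letters of color $1$. By Lemma \ref{lem:split}, $Q$ is a $\bT$-module. Only finitely many relations of that lemma were used here. Note that $\psi_cN$ is the sum over colorings of $\Delta^{\otimes c}Q$.

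\begin{lem}\label{lem:wheels}
After localization, the action of forests on $\Delta^{\otimes(d+3)}Q$ extends to an action of $\bW$.
\end{lem}

\begin{proof}
We compute in $\bT$, regarding the idempotent $\Delta$ as an object. Formula \eqref{eq:cramer} and the statement on interchanging two copies of $\Delta$ hold in $\bT$, by Theorem \ref{thm:classical}(1).

Let $u:\{x\}\sqcup X\to\{y\}\sqcup Y$, where $x$ and $y$ have the same color $i$. Identify both $x$ and $y$ with the letter $\ell_i$ of a new copy of $\Delta$, and put
\[
\Tr_{x,y}(u)=d_i\,\Delta\circ(1\otimes u)\circ\Delta:\ \Delta\otimes X\longrightarrow\Delta\otimes Y.
\]
Two such operations, performed with different copies of $\Delta$, commute. Suppose that $u=u'\otimes u''$, where $x$ is an input of $u'$ and $y$ is an output of $u''$. Then $1\otimes u$ consists of applying $u''$, exchanging its output $y$ with $\ell_i$, and applying $u'$. So \eqref{eq:cramer} gives
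\begin{equation}\label{eq:yank}
\Tr_{x,y}(u'\otimes u'')=\Delta\otimes(u'\circ_{x=y}u'').
\end{equation}

For a diagram $\gamma:X\to Y$ and $c\ge2$ we define $\hat\gamma_c:\Delta^{\otimes c}\otimes X\to\Delta^{\otimes c}\otimes Y$. The trees of $\gamma$ act as themselves. In each wheel we cut one edge of the cycle, and let $\Tr$ of the resulting tree act on one of the copies of $\Delta$. The choice of the copy does not matter, since interchanging copies acts as a sign. The order of the wheels does not matter, since any two may use different copies. Nor does the choice of the edge matter. Indeed, cutting two edges of a cycle leaves two trees, and by \eqref{eq:yank} the double trace of their tensor product equals the operator defined by either cut.

Composition of diagrams only attaches trees to outputs, so $\gamma\mapsto\hat\gamma_c$ respects composition. Moreover, let $\gamma'$ be a diagram obtained from $\gamma$ by joining an output $y$ to an input $x$. Then $\Tr_{x,y}(\hat\gamma_c)=\hat\gamma'_{c+1}$. This holds by definition if $y$ lies on the tree rooted at $x$, and by \eqref{eq:yank} otherwise.

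Now take a basic relation and cut the edges involved in it, of which there are at most $d+1$. Let $\gamma$ be the cut diagram. The operator assigned to the relation is an iterated trace of $\hat\gamma_2$ followed by the antisymmetrizer or symmetrizer of the new outputs. This composite is zero in $\bT$. Hence all basic relations act as zero when $c=d+3$.
\end{proof}

Next we identify $\bW$ with a category of equivariant modules. Put
\[
T=(U\otimes U^*\otimes U^*)\oplus\bigoplus_{g\in G}U\otimes U^*,
\]
and let $\cS=\bigoplus\cS_j$ be the free supercommutative algebra on $T$. We assume that $2$ is invertible in $R$. An \emph{$(H,\cS)$-module} is an $\cS$-module with a compatible action of $H$.

\begin{lem}\label{lem:exact}
Let $\cF_1\to\cF_0\to\cN\to0$ be an exact sequence of finitely generated $(H,\cS)$-modules over $R$. After localization, $\cN$ is free over $R$, and
\[
(Z\otimes\cF_{1,\cO})^H\to(Z\otimes\cF_{0,\cO})^H\to(Z\otimes\cN_\cO)^H\to0
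\]
is exact for every $\cO$ and every mixed tensor module $Z$.
\end{lem}

\begin{proof}
Call an $H$-module $V$ over $\cO$ \emph{acyclic} if $\mathrm H^i(H,Z\otimes V)=0$ for all $i>0$ and all mixed tensor modules $Z$. A module with a finite left resolution by acyclic modules is acyclic.

Let $T_0$ be the even part of $T$, let $\cS^0$ be its symmetric algebra, and invert $(\operatorname{rank}T_0)!$. Then every exterior power of $T_0$ is a summand of a mixed tensor module. For $j>0$ the Koszul complex resolves $\cS^0_j$ by the modules $\cS^0_{j-i}\otimes\bigwedge^iT_0$, $i\ge1$. By induction and Theorem \ref{thm:classical}(2), $\cS_\cO^0$ is acyclic.

Let $\mathcal M$ be any finitely generated $(H,\cS)$-module. It is finitely generated over the polynomial ring $\cS^0$. By generic freeness \cite[Theorem 24.1]{M} we may assume it free over $R$. By Hilbert's syzygy theorem and the linear reductivity of $H_K$, the module $\mathcal M_K$ has a finite equivariant resolution by summands of modules $Z\otimes\cS_K^0$. After localization this resolution is defined over $R$. After a further localization it is exact, because its homology is finitely generated over $\cS^0$ and is $R$-torsion. All its terms are flat over $R$, so it stays exact over $\cO$. Thus $\mathcal M_\cO$ is acyclic.

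It remains to apply this to the kernel, image and cokernel of $\cF_1\to\cF_0$.
\end{proof}

For a colored set $X$ put $U^X=\bigotimes_{x\in X}U_{\operatorname{color}(x)}$.

\begin{lem}\label{lem:invariants}
After localization, for every $\cO$, $X$ and $Y$ we have
\[
\bW(X,Y)_\cO=\bigl(U^Y\otimes(U^X)^*\otimes\cS_\cO\bigr)^H,
\]
and composition is given by contraction and multiplication in $\cS$.
\end{lem}

\begin{proof}
Associate $U_i^*$ with the tail and $U_i$ with the head of an edge of color $i$. By Theorem \ref{thm:classical}(1), the span of the diagrams with $j$ numbered vertices, modulo basic relations, is $(Z\otimes T^{\otimes j})^H$ with $Z=U^Y\otimes(U^X)^*$. Joining legs is contraction, and forgetting the numbering amounts to taking $S_j$-coinvariants. So it suffices to prove that
\[
\bigl((Z\otimes T^{\otimes j})^H\bigr)_{S_j}\longrightarrow(Z\otimes\cS_j)^H
\]
is bijective over $\cO$ for every mixed tensor module $Z$.

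This is clear for $j\le1$. For $j\ge2$, the group $S_j$ is generated by $S_{j-1}$ and the transposition $\tau=(j-1\ j)$. By induction the left hand side is the cokernel of the map
\[
(Z\otimes\cS_{j-2}\otimes T\otimes T)^H\longrightarrow(Z\otimes\cS_{j-1}\otimes T)^H
\]
induced by $1-\tau$. This cokernel is $(Z\otimes\cS_j)^H$, by Lemma \ref{lem:exact} applied to the single exact sequence
\[
\cS\otimes T\otimes T\to\cS\otimes T\to\bigoplus_{j\ge1}\cS_j\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:free}
Let $N$ be a finitely generated $\bP$-module killed by $z$, and put $N'=\psi_{d+3}N$. After localization:
\begin{enumerate}
\item $N'_\cO(n)$ is torsion free for every $\cO$ and every $n$;
\item the $S_n$-module $N'_K(n)$ embeds in a sum of at most $C(n+1)^C$ copies of $U^{\otimes n}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:wheels} we may regard $N'$ as a $\bW$-module. It is finitely generated over $\bP$ by Lemma \ref{lem:fg}. A substitution with $n$ letters in its target acts as a sum of forests with at most $2n$ vertices. So there is a surjection $F_0=\bigoplus_i\bW(X_i,-)\to N'$, with finitely many summands.

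Put $\cF_0=\bigoplus_i(U^{X_i})^*\otimes\cS$. By Lemma \ref{lem:invariants}, elements of $F_{0,K}(Y)$ are $H$-maps $(U^Y)^*\to\cF_{0,K}$. Consider the elements of the kernel of $F_{0,K}\to N'_K$. The $\cS_K$-submodule generated by their images is generated by the images of finitely many of them. By complete reducibility, these finitely many elements generate the kernel as a $\bW_K$-module. Clearing denominators, we obtain a complex
\[
F_1\to F_0\to N'\to0,
\]
with $F_1$ of the same form as $F_0$, which is exact over $K$.

The first map comes from a map of $(H,\cS)$-modules $\cF_1\to\cF_0$. Let $\cN$ be its cokernel. By Lemmas \ref{lem:exact} and \ref{lem:invariants}, after localization the cokernel of $F_{1,\cO}(Y)\to F_{0,\cO}(Y)$ is $(U^Y\otimes\cN_\cO)^H$, which is torsion free. It maps onto $N'_\cO(Y)$, and the map is bijective over $K$. Hence it is bijective over $\cO$. This proves (1).

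Summing over the colorings, we obtain an embedding of $N'_K(n)$ in $U^{\otimes n}\otimes\cN_K$. Its image involves only the part of $\cN_K$ which comes from elements of degree at most $2n$ in $\cF_0$. The dimension of this part is polynomially bounded, which proves (2).
\end{proof}

\section{Finitely Generated Modules}\label{sec:general}

In this section $\cO$ is a discrete valuation ring between $R$ and $K$, with residue field $\kappa$. For sequences $E,V$ of finite dimensional modules over $\kappa$, write $E\preceq V$ if, for every $n$, each simple $\kappa S_n$-module occurs in $E(n)$ at most as often as in $V(n)$. Ranks of idempotents depend only on composition factors. So, when $E\preceq V_1\oplus V_2$, we may estimate ranks as if $E=E_1\oplus E_2$ with $E_i\preceq V_i$.

The next lemma is the source of the factor $1/n$ in Theorem A. Here $\psi$ is the frame of Corollary \ref{cor:cramer}, and we assume that the relation of that corollary holds over $R$.

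\begin{lem}\label{lem:lower}
Suppose that $j!$ is invertible in $\kappa$. Let $Q$ be a sequence killed by $z$, and let $E\preceq\Ind_jQ$ be killed by $z^{\otimes s}$. Then
\[
\rk\bigl(\psi^{\otimes j^2}\mid E(n)\bigr)\le Cn^{s-1}\dim Q(n-j),
\]
where $C$ depends only on $a$, $b$ and $j$.
\end{lem}

\begin{proof}
If $s=0$ then $E=0$. If $j<s$, we use $\dim E(n)\le n^j\dim Q(n-j)$. So let $j\ge s\ge1$, and argue by induction on $j$.

Place copies $\psi^{(1)},\dots,\psi^{(j)}$ of $\psi$ on disjoint sets of letters. Let $\Psi$ be the union of these sets, put $k=|\Psi|$, and put $\phi=\prod_i\psi^{(i)}$. For a further set $Y$ consider the element
\[
\Theta=\frac1{j!}\sum_{x_1,\dots,x_j}\ \prod_{i=1}^j\psi^{(i)}\bigl(1-t^{(i)}_{x_i}\bigr)\psi^{(i)}\ \in\ \kappa S_{\Psi\sqcup Y},
\]
where the sum is over distinct $x_1,\dots,x_j\in Y$. It commutes with $S_Y$. It lies in the ideal generated by $z^{\otimes j}$, so it acts as zero on the composition factors of $E(\Psi\sqcup Y)$.

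Write $V=(\Ind_jQ)(\Psi\sqcup Y)=V'\oplus V''$. Here $V'$ is the sum of the summands with no marked letter in $\Psi$, and $V''$ is the sum of the others. Let $v$ belong to one summand of $V'$. If some $x_i$ is unmarked, the $i$-th factor in the corresponding term of $\Theta$ acts inside $Q$, and so kills $v$. There remain the $j!$ terms in which $x_1,\dots,x_j$ are the marked letters. In the expansion of such a term, any occurrence of $t^{(i)}_{x_i}$ moves a mark into $\Psi$. Therefore $\Theta v\equiv\phi v$ modulo $V''$, and
\[
(\phi-\Theta)V\subset V''+(\phi-\Theta)V''.
\]

On the other hand, take a composition series of the $S_{\Psi\sqcup Y}$-module $V$, with factors $V_\nu$. The images of its terms under $\phi-\Theta$ filter $(\phi-\Theta)V$, and the successive quotients map onto the $S_Y$-modules $(\phi-\Theta)V_\nu$. If $V_\nu$ is a factor of $E$, then $(\phi-\Theta)V_\nu=\phi V_\nu$. We conclude that $\phi E\preceq V''\oplus V''$, as sequences in $Y$.

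By \eqref{eq:shift}, $V''$ is a sum of boundedly many sequences $\Ind_i(Q[k-j+i])$ with $i<j$. The sequence $\phi E$ is killed by $z^{\otimes s}$, and $Q[k-j+i](n-k-i)$ has the dimension of $Q(n-j)$. Since $j+(j-1)^2\le j^2$, the induction hypothesis completes the proof.
\end{proof}

We also need to know that applying a frame loses only a constant factor.

\begin{lem}\label{lem:average}
Let $N$ be a sequence of finitely generated $R$-modules which satisfies (1) and (2) of Proposition \ref{prop:free}. Let $\phi$ be a frame defined over $R$, and fix $j$. There are constants $C$ and $0<\theta<d$ such that every $E\preceq\Ind_jN_\kappa$ satisfies, for all $n\ge C$,
\[
\dim E(n)\le C\rk(\phi\mid E(n))+C\theta^n.
\]
\end{lem}

\begin{proof}
Suppose that $\phi$ involves $k\ge1$ letters, and that its rank on $U^{\otimes k}$ is $\rho d^k$. Then $\rho>0$. Place commuting copies $\phi_1,\dots,\phi_q$ of $\phi$ on $q=\lfloor n/k\rfloor$ disjoint blocks of letters. Let $\chi\in RS_n$ be the projection onto the joint eigenspaces on which fewer than $\rho q/2$ of the $\phi_i$ equal $1$. Counting dimensions of joint eigenspaces gives
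\[
\frac{\rho q}2\rk(1-\chi\mid E(n))\le\sum_i\rk(\phi_i\mid E(n))=q\rk(\phi\mid E(n)).
\]

It remains to bound the rank of $\chi$ on $(\Ind_jN_\kappa)(n)$. Since $N_\cO$ is free, this equals its rank over $K$. Up to a polynomial factor we may therefore replace $N$ by the sequence $U^{\otimes n}$. Decompose the induced module according to the set of blocks which contain a marked letter. At least $q-j$ blocks contain none, and each of those contributes a separate tensor factor $U^{\otimes k}$. Hence the rank of $\chi$ is at most $n^jd^n$ times the probability of fewer than $\rho q/2$ successes in $q-j$ independent trials, each with success probability $\rho$. This probability decays exponentially in $n$.
\end{proof}

For a finitely generated $\cO$-module $V$ with torsion submodule $V_{\rm tor}$ put
\[
\delta(V)=\dim V\otimes\kappa-\dim V\otimes K=\dim V_{\rm tor}\otimes\kappa.
\]
If $V'\subset V$ then $\delta(V)\le\delta(V')+\delta(V/V')$.

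\begin{defn}
Let $M$ be a $\bP$-module. We denote by $\Omega(M)$ the set of pairs $(a,b)\ne(0,0)$ such that, for every $h$, some partition occurring in $M_K$ contains both $(h^a)$ and $(b^h)$.
\end{defn}

\begin{thm}\label{thm:modules}
Let $M$ be a finitely generated $\bP$-module. Let $l\ge1$ be an integer such that $a+b\le l$ for all $(a,b)\in\Omega(M)$. After localization there are constants $C$ and $0<\theta<l$ such that
\begin{equation}\label{eq:main}
\delta(M_\cO(n))\le\frac Cn\sum_{0\le i\le C}\dim M_K(n-i)+C\theta^n
\end{equation}
for all $n\ge1$ and all discrete valuation rings $\cO$ between $R$ and $K$.
\end{thm}

\begin{proof}
Terms of negative degree are understood to be zero. Finitely many values of $n$ can be absorbed in the last term, so we consider large $n$.

If $\Omega(M)$ is empty, the rows and the columns of the partitions in $M_K$ are bounded. Then $M_K[k]=0$ for some $k$, and by Lemma \ref{lem:fg} we have $M[k]=0$ after localization.

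Otherwise let $(a,b)$ be the lexicographically largest element of $\Omega(M)$. From now on $z$ and frames refer to this pair. No frame kills $M_K$, because every partition of size at most $h$ in the $(a,b)$ hook is contained in the union of the diagrams $(h^a)$ and $(b^h)$.

Neither $(a+1,b)$ nor $(a,b+1)$ lies in $\Omega(M)$. So for large $h$, a partition $\lambda$ in $M_K$ which contains $(h^a)$ and $(b^h)$ has $j<h^2$ boxes outside the hook. The corresponding irreducible module occurs in $\Ind_j$ of the sequence $U^{\otimes n}$. It is killed by $z^{\otimes h^2}$, since one of the copies of $z$ must avoid the marked letters. Consequently $z^{\otimes h^2}\otimes e_h$ kills $M_K$.

Let $s\ge0$ be the least integer such that $z^{\otimes(s+1)}\otimes\phi_0$ kills $M_K$ for some frame $\phi_0$. We argue by induction on $|\Omega(M)|$ and then on $s$. After localization $z^{\otimes(s+1)}\otimes\phi_0$ kills $M$, so $(z^{\otimes s}\otimes\phi_0)M$ is a finitely generated module killed by $z$. Put
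\[
\phi_1=\phi_0\otimes\psi_{d+3},\qquad f=z^{\otimes s}\otimes\phi_1\in RS_m,\qquad N=fM.
\]
After localization $N$ has the two properties of Proposition \ref{prop:free}.

Let $\bar M$ be the quotient of $M$ by the submodule generated by the elements of $N$. It is killed by $f$. Hence either $\Omega(\bar M)$ is smaller than $\Omega(M)$, or it is the same set and $s$ has decreased. By induction \eqref{eq:main} holds for $\bar M$. It remains to estimate $\delta(L(n))$, where $L$ is the kernel of $M_\cO\to\bar M_\cO$.

The module $L$ is generated by $N_\cO=fM_\cO$. Let $E=L_{\rm tor}\otimes\kappa$. This is a subsequence of $L\otimes\kappa$, because $L/L_{\rm tor}$ is free. By Lemma \ref{lem:pump},
\[
E\preceq\bigoplus_{j=m}^{m'}\Ind_jN_\kappa.
\]
Since $N_\cO$ is torsion free, $f$ kills $L_{\rm tor}$. Thus $z^{\otimes s}$ kills $\phi_1E$. Invert $m'!$ and put $\phi=\psi^{\otimes m'^2}\otimes\phi_1$. Formula \eqref{eq:shift} and Lemma \ref{lem:lower}, applied to $\phi_1E$, give
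\[
\rk(\phi\mid E(n))\le Cn^{s-1}\sum_{j=m}^{m'}\dim N_K(n-j).
\]
Here we used $\dim N_\kappa(n-j)=\dim N_K(n-j)$. By Lemma \ref{lem:average},
\begin{equation}\label{eq:L}
\delta(L(n))=\dim E(n)\le Cn^{s-1}\sum_{j=m}^{m'}\dim N_K(n-j)+C\theta^n,
\end{equation}
where $\theta<a+b\le l$.

Finally consider $M_K(n-j+m)$. Place $\phi_1$ on some of the letters, and place as many disjoint copies $z_1,\dots,z_q$ of $z$ as possible on the others. Then $q\ge n/C$. The idempotents $\phi_1\prod_{i\in I}z_i$ with $|I|=s$ are pairwise orthogonal on this module, because $z^{\otimes(s+1)}\otimes\phi_1$ kills $M$. Each has rank $\dim N_K(n-j)$. Therefore
\[
\binom qs\dim N_K(n-j)\le\dim M_K(n-j+m).
\]
Substituting this in \eqref{eq:L} completes the proof.
\end{proof}

\section{$G$-graded PI Algebras}\label{sec:PI}

In this section we prove Theorems A and B. We use the following description of the graded exponent in characteristic zero.

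\begin{thm}[\cite{AB,AG}]\label{thm:AG}
Let $W$ be a $G$-graded PI algebra in characteristic zero. After extending scalars, $W$ has the same graded identities as the Grassmann envelope of a finite dimensional $G\times\Z_2$-graded algebra
\[
A=A_1\oplus\cdots\oplus A_k+J,
\]
where the $A_i$ are graded simple and $J$ is the radical. Call a sum $A_{i_1}\oplus\cdots\oplus A_{i_t}$ of distinct components admissible if $A_{i_1}JA_{i_2}\cdots JA_{i_t}\ne0$. Let $l$ be the largest dimension of an admissible sum. If $W$ is not nilpotent, then $l\ge1$ and
\[
\alpha_1n^{\beta_1}l^n\le c_n^G(W)\le\alpha_2n^{\beta_2}l^n
\]
for some $\alpha_1,\alpha_2>0$ and $\beta_1,\beta_2\in\mathbb R$.
\end{thm}

The second part of the next lemma is proved by the argument of \cite{GZ2} and \cite{Sh}.

\begin{lem}\label{lem:char0}
Suppose that the relatively free algebra defined by $\Sigma$ over $K$ is PI and not nilpotent, and let $l$ be its graded exponent. Then:
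\begin{enumerate}
\item $a+b\le l$ for all $(a,b)\in\Omega(M^\Sigma)$;
\item $c_n^G(\Sigma,K)$ is eventually nondecreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Extend scalars and take $A$ as in Theorem \ref{thm:AG}, with $J^\nu=0$. Let $u$ be the unit of $\bigoplus A_i$. Choose a homogeneous basis of $A$ made of bases of the $A_i$, of $Ju$ and of $J(1-u)$.

Evaluation on the Grassmann envelope embeds $M^\Sigma_K(n)$ in $\operatorname{Hom}(A^{\otimes n},A)$, where $S_n$ acts with Koszul signs. A nonzero product of basis elements has $j<\nu$ factors in $J$, and its other factors lie in one admissible sum $B$. So every partition in $M^\Sigma_K(n)$ occurs in a module induced from $B^{\otimes(n-j)}\otimes J^{\otimes j}$. By Theorem \ref{thm:hook} it has fewer than $\nu$ boxes outside the $(a',b')$ hook, where $a'|b'$ is the dimension of the superspace $B$. If it contains $(h^a)$ and $(b^h)$ with $h>\nu+l$, then $a\le a'$ and $b\le b'$. This proves (1).

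For (2), let $n\ge\nu$, and let $f\in P_n^G$ be a nonidentity. Let $y$ be a new variable of trivial degree, and put $f'=\sum_if(x_1,\dots,x_iy,\dots,x_n)$. Take a nonzero evaluation of $f$ on basis elements, with Grassmann coefficients, and evaluate $y$ at $u\otimes1$. The value of $f'$ is the value of $f$ times the number of arguments fixed by right multiplication by $u$. This number is positive, since some argument lies outside $J$. Thus $f\mapsto f'$ induces an injection $M^\Sigma_K(n)\to M^\Sigma_K(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $M=M^\Sigma$ and $c_n=c_n^G(\Sigma,K)$. Let $F$ be a field over $R$, and let $\mathfrak p$ be the kernel of $R\to F$. If $\mathfrak p=0$ then $c_n^G(\Sigma,F)=c_n$. Otherwise the Noetherian local domain $R_{\mathfrak p}$ is dominated by a discrete valuation ring $\cO\subset K$ \cite[7.1.7]{EGA}. Both $F$ and $\kappa$ extend the residue field of $\mathfrak p$, so
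\[
c_n^G(\Sigma,F)-c_n=\delta(M_\cO(n))\ge0.
\]

If $\Sigma$ implies nilpotency over $K$, then after localization $M(n)=0$ for large $n$, by Lemma \ref{lem:fg}. Otherwise Lemma \ref{lem:char0}(1) allows us to apply Theorem \ref{thm:modules}, with $l$ the graded exponent. By Lemma \ref{lem:char0}(2) the first term on the right of \eqref{eq:main} is $O(c_n/n)$. So is the second, by the lower bound in Theorem \ref{thm:AG}. In both cases the required inequality holds for $n\ge n_0$, where $n_0$ does not depend on $F$. A last localization makes $M(n)$ free for $n<n_0$.
\end{proof}

\begin{cor}\label{cor:uniform}
For every $G$ and $D$ there are numbers $p_0,C$ and finitely many $G$-graded PI algebras $W_1,\dots,W_k$ of characteristic zero with the following property. If $W$ is defined in degree $D$ over a field of characteristic $p>p_0$, then for some $i$ and all $n$
\[
c_n^G(W_i)\le c_n^G(W)\le\Bigl(1+\frac Cn\Bigr)c_n^G(W_i).
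\]
If $W$ has a unit, or satisfies a Capelli identity of degree at most $D$, or both, then $W_i$ can be chosen with the same properties.
\end{cor}

\begin{proof}
Take $p_0\ge D$. Then $Id^G(W)$ is generated by multilinear polynomials of degree at most $D$. Let $\Sigma$ consist of $\dim P_n^G$ elements of $P_n^G$ with indeterminate coefficients, for each $n\le D$, and of one ordinary multilinear polynomial of degree $D$. In the latter, $x_1\cdots x_D$ has coefficient $1$ and the other coefficients are indeterminates. Let $R_0$ be the polynomial ring over $\Z$ in all these coefficients. Then $Id^G(W)$ is generated by the image of $\Sigma$ under a homomorphism from $R_0$ to the base field of $W$.

We show that for every ideal $I$ of $R_0$ there are $p_0$, $C$ and a finite list of algebras which serve for all fields over $R_0/I$. Otherwise take an ideal $I$ maximal among those for which this fails. It is prime, since a map to a field which kills $I_1I_2$ kills $I_1$ or $I_2$. It contains no prime number, since we may increase $p_0$. Apply Theorem A to $R=R_0/I$. The relatively free algebra defined by $\Sigma$ over $K$ serves for the fields in which $r\ne0$. The remaining fields lie over $R/(r)$, and are covered by the maximality of $I$. This is a contradiction.

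To preserve a Capelli identity, add it to $\Sigma$. To preserve the unit, add to $\Sigma$ all polynomials obtained from its elements by substituting $1$ for some of the letters, and divide $R_0$ by the constants obtained by substituting $1$ for all of them. The resulting $T$-ideal over $K$ is then the ideal of identities of a unitary relatively free algebra. Repeat the argument for each of these finitely many systems.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{cor:uniform} we have $c_n^G(W)\sim c_n^G(W_i)$, where $W_i$ is one of finitely many non-nilpotent algebras of characteristic zero. This gives the last assertion, and it reduces (1)--(3) to the same statements for $W_i$.

Statement (1) is Theorem \ref{thm:AG}. If $G$ is trivial, (2) is proved in \cite{Be,GZ2} and (3) in \cite{Be}. If $W_i$ satisfies a Capelli identity, the partitions in its cocharacter have bounded height. So $W_i$ has the same graded identities as a relatively free algebra on finitely many variables, which we take unitary if $W_i$ is. Then (2) and (3) are Theorems A and B of \cite{Sh}.
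\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} E. Aljadeff and A. Giambruno, \emph{Multialternating graded polynomials and growth of polynomial identities}, Proc. Amer. Math. Soc. 141 (2013), 3055--3065.

\bibitem{AB} E. Aljadeff and A. Kanel-Belov, \emph{Representability and Specht problem for $G$-graded algebras}, Adv. Math. 225 (2010), 2391--2428.

\bibitem{AJ} H. H. Andersen and J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984), 487--525.

\bibitem{Be} A. Berele, \emph{Properties of hook Schur functions with applications to p.i. algebras}, Adv. in Appl. Math. 41 (2008), 52--75.

\bibitem{BR1} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem{BR2} A. Berele and A. Regev, \emph{Asymptotic behaviour of codimensions of p.i. algebras satisfying Capelli identities}, Trans. Amer. Math. Soc. 360 (2008), 5155--5172.

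\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014), 2951--2984.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem{GZ1} A. Giambruno and M. Zaicev, \emph{Exponential codimension growth of PI algebras: an exact estimate}, Adv. Math. 142 (1999), 221--243.

\bibitem{GZ2} A. Giambruno and M. Zaicev, \emph{Growth of polynomial identities: is the sequence of codimensions eventually non-decreasing?}, Bull. Lond. Math. Soc. 46 (2014), 771--778.

\bibitem{GJ} A. Gordienko and G. Janssens, \emph{$\Z S_n$-modules and polynomial identities with integer coefficients}, arXiv:1307.0733.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).

\bibitem{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

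\bibitem{KKR} A. Kanel-Belov, Y. Karasik and L. H. Rowen, \emph{Computational Aspects of Polynomial Identities, Vol. I: Kemer's Theorems}, 2nd ed., CRC Press, 2016.

\bibitem{K} A. R. Kemer, \emph{The standard identity in characteristic $p$: a conjecture of I. B. Volichenko}, Israel J. Math. 81 (1993), 343--355.

\bibitem{M} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{Se} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR-Sb. 51 (1985), 419--427.

\bibitem{Sh} Y. Shpigelman, \emph{The asymptotic behavior of the codimension sequence of affine $G$-graded algebras}, arXiv:1504.00373.

\end{thebibliography}

\end{document}
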